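# QBF is fixed-parameter tractable in dependency treewidth without a decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eiben, Ganian and Ordyniak evaluate quantified Boolean formulas (QBF) of dependency treewidth $k$ in fixed-parameter time, provided that a dependency poset and an elimination ordering of width $k$ are supplied. The 2026 extension to bilateral treewidth also needs a decomposition as input. We give one algorithm that receives only the formula. It is fixed-parameter in dependency treewidth and in prefix treewidth for the resolution-path scheme and every weaker scheme, and in bilateral treewidth for the trivial scheme. The main tool is an approximation algorithm that reorganises a tree tensor network so that its dimension is at most the fifth power of the optimum over all trees. We also show that deciding whether dependency treewidth is at most 3 is NP-complete.

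## 1. Introduction

### Previous results

QBF is PSPACE-complete on formulas of bounded treewidth [2]. It is fixed-parameter tractable (FPT) in treewidth plus the number of quantifier blocks [9]. For unbounded alternation, the main results are the following.

* **Dependency treewidth** [12]. Given a dependency poset and a compatible elimination ordering of width $k$, an $n$-variable QBF can be decided in time $O(9^k kn)$. False formulas get Q-resolution refutations of size $O(3^k n)$.
* **Prefix pathwidth** [13]. QBF is FPT when a prefix path decomposition is given. That paper also defines prefix *treewidth*. I know of no FPT algorithm for that parameter alone, even with a decomposition given.
* **Bilateral treewidth** (Ganian and Gründel [14]). This strictly generalises dependency treewidth and prefix pathwidth. QBF is FPT when a decomposition is given.

The need for a decomposition has been removed in special cases: dependency treewidth for the trivial poset [1], and posets of bounded width [12, 13]. Whether dependency elimination orderings can be found in FPT time is the open problem that closes [12].

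### New results

Call a dependency poset *hereditary* if it remains valid after any initial segment of the prefix is assigned. The posets of the trivial, standard, reflexive resolution-path and resolution-path schemes are all hereditary. Section 2 has the definitions. Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$.

**Theorem 1.** There is one deterministic algorithm that, given only a QBF $\Phi$, decides it and outputs a winning strategy as Boolean circuits. It runs in time $g(k)\,|\Phi|^{O(1)}$ in each of the following cases.

* **(a)** $\Phi$ has dependency treewidth at most $k$ for some hereditary poset. Here $g(k)=\exp_3(k+O(1))$.
* **(b)** $\Phi$ has prefix treewidth at most $k$ for some hereditary poset. Here $g(k)=\exp_4(k+O(1))$.
* **(c)** $\Phi$ has bilateral treewidth at most $k$ for the trivial poset. Here $g(k)=\exp_4(k+O(1))$.
* **(d)** The primal graph, with edges added between consecutive variables of the prefix, has treewidth at most $k$. Here $g(k)=\exp_{k+4}(k+O(1))$.

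The algorithm is given neither a decomposition, nor the poset, nor $k$. The poset need not be efficiently computable.

Two further results concern arbitrary dependency posets.

**Theorem 2.** QBF is FPT in prefix treewidth when a dependency poset and a prefix tree decomposition for it are given.

**Theorem 3.** Deciding whether a formula has dependency treewidth at most 3 for a given poset is NP-complete. This holds even if the primal graph is a forest and the poset is hereditary.

So the open problem of [12] has a negative answer unless P = NP, but Theorem 1(a) provides the QBF algorithm that it was aiming at. Proposition 14 adds the easier observation that, with an ordering given, the exponential bases in [12] can be lowered to 2.

**Limitations.** Theorem 1(a) has a worse dependence on $k$ than is possible with an ordering given. It outputs strategies, not Q-resolution proofs. I do not remove the decomposition for non-hereditary posets, or for bilateral treewidth with non-trivial posets.

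### Method and credit

We eliminate quantifiers in their original order and keep a compact representation of the current function, as in [7, 18]. The new step is to reorganise the representation after every operation, in the spirit of iterative compression.

The representation is a tree tensor network. Its least dimension on a fixed tree is the *factor rank* studied by de Colnet and Szeider [10]. Minimising on a fixed tree is known [10], as is moving a tree decision diagram to a *given* tree [3]. We have to *find* a good tree. For the linear analogue, Bhargava et al. [4] prove NP-hardness and solve generic instances. General branch-width algorithms [15, 17] require submodularity, which the logarithm of the rank lacks [6].

Lemma 6 replaces submodularity. It plays a role like that of the dealternation lemma in [5], and it lets us run a top-down splitting procedure in the style of [17]. The outcome is Theorem 8, which appears to be new.

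## 2. Definitions

Let $\Phi=Q_1x_1\cdots Q_nx_n.\,\varphi$, where $\varphi=C_1\wedge\dots\wedge C_m$ is in CNF, and let $V=\{x_1,\dots,x_n\}$. The primal graph $G$ joins variables that share a clause. We write $\partial X$ for the set of vertices outside $X$ that have a neighbour in $X$.

### Posets

Let $\sigma$ be a linear order of $V$, listed outermost first. Let $F_i^\sigma$ be the function obtained from $\varphi$ by quantifying $x_{i+1},\dots,x_n$, each with its own quantifier, nested according to $\sigma$. We regard it as a function on $\{0,1\}^V$ that ignores the quantified variables. For the original order we write $F_i$. Call $\sigma$ **faithful** if $F_i^\sigma=F_i$ for all $i$.

A *dependency poset* [12] is a partial order $\preceq$ on $V$, contained in the prefix order, such that $F_0^\sigma=F_0$ for every linear extension $\sigma$. It is **hereditary** if every linear extension is faithful. The *trivial* poset orders variables by their quantifier blocks and is clearly hereditary.

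**Lemma 4.** The transitive closure of the resolution-path dependency relation is hereditary. So is every dependency poset containing it, including the standard and reflexive resolution-path posets.

*Proof.* Slivovsky and Szeider [19] prove that any reordering of a prefix that keeps all resolution-path dependencies in order preserves truth.

Fix an assignment $\alpha$ to $x_1,\dots,x_i$. A dependency $(x,y)$ of the restricted formula is witnessed by paths through its clauses, linked by existential variables to the right of $x$. The corresponding original clauses give the same paths in $\Phi$. Thus a linear extension $\sigma$ for $\Phi$ keeps the dependencies of the restricted formula in order, and $F_i^\sigma(\alpha)=F_i(\alpha)$.

A larger poset has fewer linear extensions, which gives the second statement. ∎

### Width parameters

To *eliminate* a vertex is to make its current neighbours a clique and delete it. The width of an elimination ordering is the largest number of neighbours that a vertex has when eliminated. *Dependency treewidth* is the least width of an ordering that eliminates $u$ before $v$ whenever $v\prec u$.

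In a rooted tree decomposition of $G$ with bags $\chi(t)$, let $\operatorname{top}(v)$ be the highest node whose bag contains $v$. Consider three conditions on a variable $v$.

* **(dep)** There is no $u\succ v$ such that $\operatorname{top}(u)$ is a proper ancestor of $\operatorname{top}(v)$.
* **(pre)** Every $u\preceq v$ occurs in a bag of the subtree rooted at $\operatorname{top}(v)$.
* **(bag)** No $u\succ v$ lies in $\chi(\operatorname{top}(v))$.

*Prefix treewidth* requires (pre) for every variable. *Bilateral treewidth* requires (bag) or (pre) for every variable and allows (pre) only along one root-to-leaf path. We will not need that last restriction.

Dependency treewidth $k$ yields a decomposition of width $k$ in which every variable satisfies (dep). Use the standard construction: the bag of $v$ consists of $v$ and its neighbours at elimination, and its parent is the bag of the first of these neighbours to be eliminated. Join the roots below an empty bag. Proper ancestors belong to variables eliminated later, so (dep) holds.

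### Ranks and networks

Let $f:\{0,1\}^V\to\mathbb F_2$ and $X\subseteq V$. Let $M_X$ be the table of $f$, with rows indexed by assignments to $X$ and columns by assignments to $V\setminus X$. Write $r_f(X)$, or $r(X)$, for its rank over $\mathbb F_2$. Then $r(X)=r(V\setminus X)$, $r(V)\le1$ and $r(\{v\})\le2$.

A *tree on $V$* is a rooted binary tree whose leaves are the elements of $V$. We identify a node with the set of leaves below it. Put
$$\operatorname{fr}(f)=\min_T\ \max_{X\in T} r_f(X).$$

A *network of dimension $d$* on a tree $T$ gives each node $N$ a function $g_N:\{0,1\}^N\to\mathbb F_2^{d_N}$ with $d_N\le d$. At a leaf, $g_N$ is given by a table. At an inner node, it is a given bilinear map applied to the values of the two children. The network computes a given linear functional of $g_V$.

A network for $f$ can be evaluated in polynomial time. The row of $M_N$ indexed by $a$ is a linear function of $g_N(a)$, so $r(N)\le d$ for every node $N$.

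## 3. Splitting a set of small rank

Fix $f\neq0$. For $A,S\subseteq V$, each assignment to $V\setminus S$ turns $f$ into a matrix, with rows indexed by assignments to $A\cap S$ and columns by assignments to $S\setminus A$. Let $\mu(A,S)$ be the largest rank of such a matrix. The outer inequality in the next lemma is known [6].

**Lemma 5.** $r(A\cap S)\le r(S)\,\mu(A,S)\le r(S)\,r(A)$.

*Proof.* The matrices just described are the columns of $M_S$, rearranged. So all of them are linear combinations of $r(S)$ of them. The column space of $M_{A\cap S}$ is therefore the sum of the column spaces of these $r(S)$ matrices. Each of them is a submatrix of $M_A$. ∎

Taking complements gives $r(A\cup S)\le r(A)r(S)$. In particular, moving one variable across a cut changes the rank by a factor of at most 2.

**Lemma 6.** If $S_1,\dots,S_h$ are pairwise disjoint and $r(A\cap S_j)>r(S_j)^2$ for all $j$, then $h\le r(A)$.

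*Proof.* Let $\mathbb K$ be an infinite field containing $\mathbb F_2$, and let $p$ be the multilinear polynomial that agrees with $f$ on $\{0,1\}^V$. For a multilinear polynomial $q$ over $\mathbb K$, let $r_q(X)$ be the $\mathbb K$-rank of its table on Boolean points. Equivalently, $r_q(X)$ is the least number of terms in an expression
$$q=\sum_s\alpha_s(X)\,\beta_s(V\setminus X)$$
with multilinear factors. Hence substituting elements of $\mathbb K$ for variables never increases $r_q(X)$. Also $r_p=r$, since rank is invariant under field extension.

For $z\in\mathbb K^V$, let $p[S]$ denote $p$ with the variables outside $S$ set according to $z$. By Lemma 5, $\mu(A,S_j)>r(S_j)$. So some minor of order $r(S_j)+1$ in the table of $p[S_j]$ across $A\cap S_j$ is a nonzero polynomial in $z$. As $\mathbb K$ is infinite, one point $z$ makes all $h$ minors nonzero. Fix this $z$. Then
$$r_{p[S_j]}(A\cap S_j)>r(S_j)\qquad\text{for all }j.\tag{1}$$

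Let $q_j=p[S_1\cup\dots\cup S_j]$ for $0\le j\le h$. Then $r_{q_0}(A)\le\dots\le r_{q_h}(A)\le r(A)$. It suffices to show that $r_{q_{j-1}}(A)<r_{q_j}(A)$ for each $j$.

Suppose both equal $\rho$. Let $a,a',b,b'$ denote the variables of $A\cap S_j$, $A\setminus S_j$, $S_j\setminus A$ and $V\setminus(A\cup S_j)$, respectively. Write
$$q_j=\sum_{s=1}^{\rho}\alpha_s(a,a')\,\beta_s(b,b'),\qquad\text{so that}\qquad q_{j-1}=\sum_{s=1}^{\rho}\alpha_s(z_a,a')\,\beta_s(z_b,b').$$
The polynomials $\beta_s(z_b,\cdot)$ are linearly independent, since otherwise $q_{j-1}$ would have a shorter expression.

Consider a linear relation $\sum_a\lambda_a\,q_j(a,\cdot,z_b,\cdot)=0$, where $a$ ranges over Boolean assignments. By independence, $\sum_a\lambda_a\alpha_s(a,\cdot)=0$ for every $s$. Hence $\sum_a\lambda_a\,q_j(a,\cdot,\cdot,\cdot)=0$. It follows that
$$r_{q_j}(A\cap S_j)\le\dim\operatorname{span}_a\{q_j(a,\cdot,z_b,\cdot)\}\le r_{q_j}(S_j)\le r(S_j).$$
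The middle inequality holds because, by multilinearity, setting $b=z_b$ is a linear combination of Boolean settings of $b$.

But $p[S_j]$ arises from $q_j$ by substitution, so this contradicts (1). ∎

A **$w$-split** of $A$ is a binary tree of nonempty sets with root $A$ such that:

* every inner node is the disjoint union of its two children;
* there are between $2$ and $4w^4+3$ leaves;
* every leaf has rank at most $w^4$, and every node has rank at most $w^5$.

**Lemma 7.** If $\operatorname{fr}(f)\le w$, $|A|\ge2$ and $r(A)\le w^4$, then $A$ has a $w$-split.

*Proof.* Take a tree $T^*$ on $V$ whose nodes have rank at most $w$, and fix $v\in A$. We mark nodes bottom-up. For a node $X$, let $X^-$ be $X$ minus the union of its marked proper descendants. Mark $X$ if

1. $X=\{v\}$; or
2. the subtrees of both children of $X$ contain marked nodes; or
3. neither of these holds and $r(A\cap X^-)>w^4$.

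By rule 2, a subtree that contains marked nodes has a unique maximal one. So if rule 2 does not apply to $X$, then either $X^-=X$, or $X^-=X\setminus X'$ for a single marked node $X'$. In both cases $r(X^-)\le w^2$, by Lemma 5.

The sets $X^-$ of marked nodes are pairwise disjoint. By Lemma 6, rule 3 therefore marks at most $r(A)\le w^4$ nodes. Every minimal marked node is marked by rule 1 or 3, so there are at most $w^4+1$ minimal ones. Hence rule 2 marks at most $w^4$ nodes. In total at most $2w^4+1$ nodes are marked.

Now divide $V$ top-down, starting at the root.

* Divide a marked inner node into its two children, and continue with both.
* Divide an unmarked node $X$ that has marked descendants into $X^-$ and $X'$, and continue only with $X'$.
* Stop at marked leaves and at unmarked nodes without marked descendants.

Each marked node accounts for at most two divisions, so there are at most $4w^4+3$ final sets. One of them is $\{v\}$. Each final set $S$ is a leaf of $T^*$ or equals $X^-$ for an unmarked $X$, so $r(A\cap S)\le w^4$. Every other set $X$ in the division is a node of $T^*$, so $r(A\cap X)\le w^5$ by Lemma 5.

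Intersect all sets with $A$, delete the empty ones, and suppress nodes with one child. At least two leaves remain, because $\{v\}$ is one and $|A|\ge2$. ∎

## 4. Finding a near-optimal tree

**Theorem 8.** Suppose we are given an integer $w\ge1$ and a network of dimension $d$ for $f$. In time $2^{(dw)^{O(1)}}n^{O(1)}$ we can either compute a network of dimension at most $w^5$ for $f$, on a possibly different tree, or correctly report that $\operatorname{fr}(f)>w$.

The bound $w^5$ does not depend on $d$, so the loss does not accumulate when the theorem is applied repeatedly.

*Proof.* Let $T$ be the tree of the given network. A list of assignments to $X$ *spans $X$* if the corresponding rows span the row space of $M_X$. It is a *basis for $X$* if these rows are also independent. We use two standard facts.

* **(S1)** If $E$ spans $X$, $E'$ spans $X'$ and $X\cap X'=\emptyset$, then $E\times E'$ spans $X\cup X'$. Indeed, expand $f(a,a',\cdot)$ first in $a$ and then in $a'$.
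* **(S2)** If $E'$ spans $V\setminus X$, then restricting $M_X$ to the columns $E'$ preserves exactly the linear relations among rows. So, given lists spanning $X$ and $V\setminus X$, Gaussian elimination finds a basis for $X$ and expresses any given row in it.

**Step 1: bases along $T$.** Bottom-up, choose for each node $N$ a list $E_N$ of at most $d$ assignments whose $g_N$-values span all values of $g_N$. By bilinearity, $E_N$ can be chosen inside $E_{N_1}\times E_{N_2}$, where $N_1,N_2$ are the children. The list $E_N$ spans $N$. At the root this reveals whether $f=0$, in which case we output a network of dimension 1. Assume now that $f\ne0$.

Top-down, compute a basis $B_N$ for $V\setminus N$. At the root it consists of the empty assignment. For a child $N_1$ of $N$, the list $B_N\times E_{N_2}$ spans $V\setminus N_1$, and (S2) reduces it to a basis. We have $|B_N|\le d$. These lists stay fixed from now on.

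**Step 2: records.** For $Y\subseteq N$, a *record* for $(N,Y)$ consists of a basis for $Y$ and a basis for $N\setminus Y$. The sets $Y$, $N\setminus Y$ and $V\setminus N$ partition $V$. So, using $B_N$, facts (S1) and (S2) compute a record for $(N,Y)$ from records for $(N_1,Y\cap N_1)$ and $(N_2,Y\cap N_2)$, in polynomial time. At a leaf we start from the lists of all assignments.

If $r(X)\le w^5$, then by Lemma 5 both bases in a record for $(N,X\cap N)$ have at most $dw^5$ elements. For such an $X$ we can thus compute bases for $X$ and $V\setminus X$ in time polynomial in $d,w,n$.

The *signature* of a record is the three-dimensional array of bits $f(a,b,c)$, where $a$ and $b$ run through its two bases and $c$ runs through $B_N$.

*Claim.* If records for $(N,Y)$ and $(N,Y')$ have the same signature, then $r(Y\cup W)=r(Y'\cup W)$ for every $W\subseteq V\setminus N$.

To see this, write $f(\cdot,e)=\sum_{c\in B_N}\lambda_c(e)f(\cdot,c)$ for each assignment $e$ to $V\setminus N$. The coefficients do not depend on $Y$. By (S1) and (S2), $r(Y\cup W)$ is the rank of the submatrix with rows $(a,e_1)$ and columns $(b,e_2)$. Here $a,b$ run through the two bases, and $e_1,e_2$ run through all assignments to $W$ and to $V\setminus(N\cup W)$. The entries of this submatrix are $\sum_c\lambda_c(e_1e_2)f(a,b,c)$, so the signature determines it. This proves the claim.

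**Step 3: finding a $w$-split of a given set $A$.** Try each of the $2^{O(w^4)}$ possible shapes of the split. A *colouring* assigns a leaf of the shape to each variable in $A$. For a node $J$ of the shape, let $X_J$ be the set of variables whose colour lies in the subtree at $J$. A colouring is a *solution* if it uses every colour and the sets $X_J$ obey the rank bounds of a $w$-split.

Process $T$ bottom-up. An *entry* at $N$ is a colouring of $A\cap N$ together with a record for each pair $(N,X_J\cap N)$. Its *key* consists of the set of colours used and the tuple of signatures. At a leaf, generate an entry for every colouring. At an inner node, combine every pair of entries stored at the children. Discard entries containing a basis with more than $dw^5$ elements, and store one entry per key. There are $2^{(dw)^{O(1)}}$ keys.

We show by induction that every solution can be changed, only inside $N$, into a solution whose restriction to $N$ is stored. If $N$ is an inner node, first apply the hypothesis to its two children in turn. The restriction to $N$ is now generated. It is not discarded, by Step 2. Replace it by the stored entry with the same key. This preserves the set of colours used and, by the claim, every rank $r(X_J)$.

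At the root, the records give the ranks $r(X_J)$. So we find a solution if one exists.

**Step 4: the new network.** Start with $A=V$, which has rank 1. Repeatedly replace a non-singleton leaf by a $w$-split of it. All leaves keep rank at most $w^4$. If a split does not exist, then $\operatorname{fr}(f)>w$ by Lemma 7. Otherwise fewer than $n$ splits give a tree $T'$ on $V$ whose nodes have rank at most $w^5$.

For each node $X$ of $T'$, compute bases for $X$ and $V\setminus X$ by Step 2. Let $g'_X(a)$ be the coefficient vector of row $a$ in the basis for $X$. If $X$ has children $X_1,X_2$, the expansion in (S1) gives
$$g'_X(a_1a_2)=\sum_{b_1,b_2}g'_{X_1}(a_1)_{b_1}\;g'_{X_2}(a_2)_{b_2}\;g'_X(b_1b_2),$$
where $b_i$ runs through the basis for $X_i$. This is a bilinear map. Its coefficients $g'_X(b_1b_2)$, and the leaf tables, are computed by (S2). At the root the basis is one assignment with value 1, so $g'_V=f$. ∎

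## 5. The QBF algorithm

Let $\varphi_j=C_1\wedge\dots\wedge C_j$. Define $\kappa(\Phi)$ as the largest value of $\operatorname{fr}$ in the sequence
$$1=\varphi_0,\ \varphi_1,\ \dots,\ \varphi_m=F_n,\ F_{n-1},\ \dots,\ F_0 .$$

**Theorem 9.** Given only $\Phi$, we can decide it and compute a winning strategy in time $2^{\kappa(\Phi)^{O(1)}}|\Phi|^{O(1)}$.

*Proof.* Networks on a fixed tree support three operations.

* Tensor products of networks compute products of functions. The dimensions multiply.
* Adding a constant coordinate computes $1+f$. The dimension grows by one.
* Changing a leaf table fixes a variable. The dimension stays the same.

A clause is $1$ plus a product of one-variable functions, so it has a network of dimension 2 on every tree. Also,
$$\forall x f=f|_{x=0}\,f|_{x=1},\qquad \exists x f=1+(1+f|_{x=0})(1+f|_{x=1}).$$
Thus a network of dimension $w^5$ for one function in the sequence yields a network of dimension at most $(w^5+1)^2+1$ for the next.

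For $w=1,2,\dots$, run through the sequence and apply Theorem 8 after every step. If it reports $\operatorname{fr}>w$, restart with the next $w$. Some run with $w\le\kappa(\Phi)$ finishes, and $F_0$ is the truth value.

Since $F_{i-1}=Q_ix_iF_i$, the winning player can always choose $x_i$ so that $F_i(x_1,\dots,x_i)=F_0$, and the opponent's moves preserve this equality. The networks for the $F_i$ give circuits for this strategy. ∎

## 6. Bounding $\kappa$

This section is analysis only. The algorithm of Theorem 9 never sees the objects used here, so we may use a *different* faithful order for each cut.

Let $a\ge1$. Call $X\subseteq V$ a **$(c,a)$-cut** if there are a set $Z$ with $|Z|\le c$ and a faithful order, written as a concatenation $\sigma'\sigma''$, such that:

1. $\partial(X\setminus Z)\subseteq Z$;
2. the possibly empty sequence $\sigma''$ lies inside $X\setminus Z$;
3. after $Z$ is deleted, $\sigma'$ consists of at most $a$ intervals, each inside $X$ or disjoint from $X$.

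**Lemma 10.** If every node of some tree on $V$ is a $(c,a)$-cut, then $\kappa(\Phi)\le2^c\exp_{a+1}(c)$. The algorithm of Theorem 9 then takes time $\exp_{a+2}(c+O(1))\,|\Phi|^{O(1)}$.

*Proof.* Fix a node $X$. Clauses are cliques of $G$. So by condition 1 we can write $\varphi=\psi\wedge\psi'$, where $\psi$ uses only $X\cup Z$ and $\psi'$ avoids $X\setminus Z$.

Any function of this form has rank at most $2^c$ across any set $X'$ with $X'\setminus Z=X\setminus Z$. Indeed, it is a sum, over the assignments to $Z$, of terms of rank at most one. The functions $\varphi_j$ also have this form, so they obey the bound.

We build $F_i$ by quantifying $x_{i+1},\dots,x_n$ from the inside out, following the order $\sigma'\sigma''$. Quantifiers in $\sigma''$ act only on $\psi$, so they preserve the form above.

Choose $X'$ with $X'\setminus Z=X\setminus Z$ so that $\sigma'$ itself consists of at most $a$ intervals, each on one side of $X'$. This is possible by condition 3. Suppose that the current rank across $X'$ is $\rho$. The table then has at most $2^\rho$ distinct columns and at most $2^\rho$ distinct rows. Quantifying variables inside $X'$ keeps equal columns equal. Quantifying variables outside $X'$ keeps equal rows equal. So after a whole interval has been processed, the rank is at most $2^\rho$.

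Hence $r_{F_i}(X')\le\exp_a(2^c)$. Passing from $X'$ to $X$ moves at most $c$ variables and costs a factor of at most $2^c$. ∎

We also need the usual miniscoping rule.

**Lemma 11.** Suppose that $\sigma$ is faithful and that every vertex of $\partial R$ precedes every vertex of $R$. Then moving $R$ to the end of $\sigma$, keeping its internal order, gives a faithful order.

*Proof.* The two orders share the initial segment before the first element of $R$, and this segment contains $\partial R$. Fix values for this segment and for $x_1,\dots,x_i$. What remains of $\varphi$ is the conjunction of a formula over $R$ and a formula avoiding $R$. Its quantified value is the conjunction of their separately quantified values, however the two prefixes are interleaved. ∎

### From a tree decomposition to a tree on $V$

Take a rooted tree decomposition of width $k$. Let $Y_t$ be the set of variables whose top node lies in the subtree at $t$. A variable outside $Y_t$ that occurs in this subtree has its top node strictly above $t$. It therefore lies in the bags of both $t$ and its parent. This applies in particular to every vertex of $\partial Y_t$.

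The set $Y_t$ is the disjoint union of the sets $Y_s$ of the children $s$ of $t$ and of the singletons $\{v\}$ with $\operatorname{top}(v)=t$. Merge these one at a time, starting with the children from left to right and skipping empty sets. This produces a tree $T$ on $V$.

For every node $X$ of $T$ there is a node $t$ such that, with $Z=\chi(t)$, the set
$$Y:=X\setminus Z$$
is the union of the sets $Y_s$ over some (possibly zero) initial children $s$ of $t$. All bags in the subtrees of those children lie in $Y\cup Z$. Hence $\partial Y\subseteq Z$, and condition 1 holds with $c=k+1$. We keep the notation $T,X,Y,Z$ below.

**Lemma 12.** Let the poset be hereditary. If every variable satisfies (dep) or (pre), then every node of $T$ is a $(k+1,2)$-cut. If every variable satisfies (dep), then every node is a $(k+1,1)$-cut.

*Proof.* Let $D$ be the downward closure of the set of variables in $Y$ that violate (dep). These variables satisfy (pre), so $D\subseteq Y\cup Z$.

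Let $R=Y\setminus D$. Every $v\in R$ satisfies (dep), and the top node of every $z\in Z$ is a proper ancestor of $\operatorname{top}(v)$. Hence $R$ is disjoint from the downward closure $D'$ of $D\cup Z$.

Take a linear extension that lists $D$, then $D'\setminus D$, and then the rest. It is faithful. Since $\partial R\subseteq D\cup Z$, Lemma 11 lets us move $R$ to the end, where it forms $\sigma''$. After $Z$ is deleted, the remaining order consists of $D\setminus Z\subseteq Y$ followed by variables outside $Y$. This gives two intervals, or only one if $D=\emptyset$. ∎

**Lemma 13.** Let the poset be trivial. If every variable satisfies (bag) or (pre), then every node of $T$ is a $(k+1,2)$-cut.

*Proof.* Let $\ell(v)\ge1$ be the index of the quantifier block of $v$. Let $\lambda$ be the largest index of a variable in $Y$ that satisfies (pre), or $0$ if there is none. All variables of index less than $\lambda$ lie in $Y\cup Z$. Every variable in $R=\{v\in Y:\ell(v)>\lambda\}$ satisfies (bag).

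Let $C$ be a component of $G[R]$ and let $z\in\partial C$. We claim that $\ell(z)\le\ell(v)$ for all $v\in C$.

If $z\in Y$, then $z\notin R$ and so $\ell(z)\le\lambda$. Otherwise $z\in Z$, and we use induction on the depth of $s=\operatorname{top}(v)$. Follow a path from $v$ to $z$ inside $C\cup\{z\}$. Since $v\in Y_s$ and $z\notin Y_s$, the path contains a vertex $u\in\partial Y_s$. Then $u\in\chi(s)$, so (bag) gives $\ell(u)\le\ell(v)$. If $u=z$, we are done. Otherwise $u\in C$ and $\operatorname{top}(u)$ is strictly above $s$, so the induction hypothesis applies to $u$. This proves the claim.

Order the variables by blocks. Put $Y$ first within block $\lambda$, and put $R$ last within every later block. This order is faithful. By the claim, and since $\partial C\cap R=\emptyset$, the set $\partial C$ precedes $C$ for every component $C$. Move the components to the end one at a time, using Lemma 11. They form $\sigma''$. After $Z$ is deleted, the remaining order consists of variables in $Y$ followed by variables outside $Y$. ∎

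**Proof of Theorem 1.** Use the algorithm of Theorem 9 and the time bound of Lemma 10. Parts (a) and (b) follow from Lemma 12, and part (c) follows from Lemma 13.

For (d), build $T$ from a tree decomposition of the augmented graph. Let $\sigma'$ be the prefix and let $\sigma''$ be empty. Deleting $Z$ cuts the prefix into at most $k+2$ paths. Each lies inside $Y$ or is disjoint from $Y$. So every node is a $(k+1,k+2)$-cut. ∎

The same algorithm also recovers Chen's theorem [9]. With treewidth $k$ and $\ell$ blocks, putting $Y$ first in each block shows that every node is a $(k+1,2\ell)$-cut.

**Proof of Theorem 2.** Traverse the given decomposition in post-order. At node $t$, output in prefix order all variables that have not yet been output and are $\preceq v$ for some $v$ with $\operatorname{top}(v)=t$. The result is a linear extension $\sigma$. Reordering the prefix by $\sigma$ gives a formula $\Phi'$ with the same truth value, and $\sigma$ is faithful for $\Phi'$.

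Fix a node $X$ of $T$. The variables output while we traverse the child subtrees defining $Y$ form an interval $I$ of $\sigma$. By (pre), $I\subseteq Y\cup Z$.

A variable of $Y$ is output at its top node at the latest. It is not output before $I$: by (pre) it would then occur in a subtree completed earlier, but it occurs only in these child subtrees. Hence $Y\subseteq I$.

So every node of $T$ is a $(k+1,3)$-cut for $\Phi'$. Run the algorithm of Theorem 9 on $\Phi'$. ∎

## 7. Elimination orderings

### Finding one is hard

**Proof of Theorem 3.** Membership in NP is clear. We reduce from satisfiability of CNF formulas with exactly four literal occurrences per clause, repetitions allowed. Build a forest as follows.

* For each variable $x$, take two adjacent *literal vertices* $x$ and $\bar x$. Attach two new leaves, called *anchors*, to each of them.
* For each clause, take a new star with a *centre* and four leaves, one for each literal occurrence.

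Require each literal vertex to be eliminated before the star leaves of its occurrences. Require every centre to be eliminated before every anchor. These requirements define a poset of height two.

To obtain a QBF, use one binary clause per edge and quantify all vertices existentially, in the order of a linear extension. Every order is then faithful, so the poset is hereditary.

Suppose that a compatible ordering has width at most 3. Consider the moment just after the last centre is eliminated. No anchor has been eliminated yet. So $x$ and $\bar x$ have not both been eliminated, because the second would have had four anchors as neighbours. Each centre was preceded by one of its four leaves, and hence by the corresponding literal vertex. The eliminated literals are thus consistent and satisfy every clause.

Conversely, given a satisfying assignment, eliminate in this order:

1. the true literal vertices;
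2. the star leaves of true literals;
3. the centres;
4. the anchors of false literal vertices;
5. the false literal vertices;
6. everything else.

This ordering is compatible. The numbers of neighbours at elimination are at most $3,1,3,1,2,2$, respectively. ∎

**Remark.** Section 4 of [12] states that dependency treewidth equals the least width of a decomposition satisfying (dep), and the $n^{O(k)}$ algorithm there is based on such decompositions. The two widths can differ. In the construction above, the poset relates no two vertices of the same tree, so there is always a decomposition of width 1 satisfying (dep). The proof in [12] assumes that two partial orders with no oppositely ordered pair have a common linear extension, which can fail. The main theorem of [12] is unaffected. By Lemma 12, Theorem 1(a) also holds for the smaller, decomposition-based width.

### Using a given one

The following is a routine adaptation of bucket elimination [11]. As in [12], Q-resolution refers to the prefix reordered as the reverse of the elimination ordering.

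**Proposition 14.** Given a compatible elimination ordering of width $k\ge1$ for any dependency poset, we can decide $\Phi$ in time $O(2^kk(n+m))$. If $\Phi$ is false, we obtain a Q-resolution refutation with $O(2^kn)$ clauses.

*Proof.* We may assume that no clause is empty or tautological. Let $N_v$ be the neighbourhood of $v$ when it is eliminated. We build a table that stores, for each assignment $\alpha$ to $N_v$, either "true" or a clause over $N_v$ that is derivable and falsified by $\alpha$.

The *inputs* of $v$ are the original clauses and earlier tables whose first variable in the elimination ordering is $v$. They involve only $N_v\cup\{v\}$. For each of the two extensions of $\alpha$ to $v$, look for a falsified clause among the inputs.

* If $v$ is universal and a clause is found, store it with $v$ removed by universal reduction.
* If $v$ is existential and clauses are found for both extensions, store one that omits $v$, or else their resolvent.
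* Otherwise store "true".

Stored clauses are not tautological, since $\alpha$ falsifies them. The table represents the conjunction of the inputs with $v$ quantified. Hence $\Phi$ is false exactly when some table with $N_v=\emptyset$ stores the empty clause.

There are at most $2^kn$ table entries, and each takes at most one inference. Each clause and each table is an input of at most one variable, which gives the time bound. ∎

Every $n$-variable SAT instance has width less than $n$. So the base 2 in the running time cannot be lowered unless the Strong Exponential Time Hypothesis [8, 16] fails.
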